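\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\osh}{\otimes_{\sigma\mathrm{h}}}
\newcommand{\oeh}{\otimes_{\mathrm{eh}}}
\newcommand{\Bil}{\mathrm{Bil}_{\sigma}}
\newcommand{\Gop}{\Gamma_{\mathrm{op}}}
\newcommand{\m}{\mathsf{m}}

\begin{document}

\title{Invariant subspaces of bimodule maps and commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a locally compact quantum group $\G$, Alaghmandan, Todorov and Turowska determined which elements of
$L^\infty(\G)\osh L^\infty(\G)$ are symbols of maps carrying $C_0(\hat\G)$ into $L^\infty(\hat\G)$.
We give a short proof of their theorem, and of its version for an arbitrary pair of von Neumann algebras.
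The proof rests on one commutator identity, and needs essentially no operator space theory beyond the
definition of the normal Haagerup tensor product.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cl M\subseteq\cl B(H)$ be a von Neumann algebra. By a theorem of E.~G.~Effros and A.~Kishimoto \cite{ek},
the completely bounded $\cl M'$-bimodule maps on $\cl B(H)$ are parametrised by the
\emph{normal Haagerup tensor product} $\cl M\osh\cl M$. The map with parameter, or \emph{symbol}, $\chi$ is
written $\Phi_\chi$, and the symbols of the weak* continuous maps form the
\emph{extended Haagerup tensor product} $\cl M\oeh\cl M$. Given a second von Neumann algebra $\cl N$ on $H$,
one would like to decide from $\chi$ alone whether $\Phi_\chi$ maps $\cl N$, or a distinguished subspace of it,
into $\cl N$.

The two model cases come from a locally compact group $G$. If $\cl M=L^\infty(G)$ and $\cl N=\mathrm{VN}(G)$,
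the weak* continuous maps that preserve $\cl N$ correspond to Herz-Schur multipliers. With the algebras
interchanged, they correspond to complex measures on $G$ (see \cite{nrs} and the references there).
M.~Junge, M.~Neufang and Z.-J.~Ruan \cite{jnr} extended both descriptions to a locally compact quantum group $\G$,
where the maps correspond to completely bounded multipliers of $L^1(\hat\G)$. M.~Daws \cite{daws}
described these multipliers through an invariance condition on pairs of Hilbert C*-module maps.

A criterion in terms of the symbol, valid without weak* continuity, was found by M.~Alaghmandan, I.~G.~Todorov and
L.~Turowska \cite[Theorem 3.1]{att}. It states that $\Phi_\chi$ maps $C_0(\hat\G)$ into $L^\infty(\hat\G)$ precisely when
$\cl T\circ(\Gamma\otimes\Gop)(\chi)$ has trivial middle leg. Here $\Gamma$ is the co-multiplication, and $\cl T$
multiplies the second and third legs of a four-fold tensor. Most of their proof, the only one known to us,
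is spent on $\cl T$. This map is assembled from its slices by means of matrix estimates for a trilinear form,
the shuffle theorem of \cite{er}, and the duality theory of the operator projective tensor product.
Its weak* continuity is derived from the Krein-Shmulian Theorem. Two approximation arguments and two
applications of Tomiyama's slice map theorem then complete the proof.

The aim of this note is to prove the same theorem without any of these steps.
A symbol is by definition a functional on bilinear forms. It can therefore be ``integrated'' against
operator-valued bilinear maps, and normal linear maps pass under the integral sign.
From this viewpoint $\cl T$ is given by an explicit formula. The theorem then reduces to a commutator identity
between two integrands, in which the symbol does not appear.

The statements we prove are those of \cite{att}, and so is the idea of cancelling the two unitaries that
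implement the co-multiplications \cite[Lemma 2.2]{att}. The use of the relation
$L^\infty(\G)\cap L^\infty(\hat\G)=\mathbb C1$ in this context goes back to \cite{jnr}.
The integral is the standard linearisation of a normal bilinear map \cite{ek,er}, in a notation borrowed from
the theory of virtual diagonals \cite{effros}. Our contribution is the shorter route, and no result of \cite{att}
is assumed. Section \ref{s_gen} treats a general pair of von Neumann algebras, and Section \ref{s_qg}
treats quantum groups.

\medskip

We close the introduction with some notation. \emph{Normal} means weak* continuous
(separately so, for bilinear maps), and $[x,y]=xy-yx$. For $a\in\cl B(H)$ and $u\in\cl B(H\otimes H)$, put
$a_2=1\otimes a\otimes1$, $u_{1,2}=u\otimes1$ and $u_{2,3}=1\otimes u$.
Normal functionals $f$ and $g$ give rise to the normal completely bounded slice maps
$$L_f=f\otimes\id,\qquad R_g=\id\otimes g,\qquad S_{f,g}=f\otimes\id\otimes g.$$
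An operator $X$ on $H\otimes H\otimes H$ is determined by its slices $S_{f,g}(X)$.
The bimodule property of slice maps gives
\begin{equation}\label{eq_slice}
\begin{aligned}
S_{f,g}(a_2Xb_2)&=aS_{f,g}(X)b,\\
S_{f,g}(u_{1,2}v_{2,3})&=R_g\big((L_f(u)\otimes1)v\big)=L_f(u)R_g(v).
\end{aligned}
\end{equation}

\section{A commutator characterisation of invariance}\label{s_gen}

Let $\cl M\subseteq\cl B(H)$ and $\cl R$ be von Neumann algebras. Write $\Bil(\cl M;\cl R)$ for the space of
normal bilinear maps $\beta:\cl M\times\cl M\to\cl R$ that are completely bounded, in the sense that
$$\Big\|\Big(\sum\nolimits_k\beta(a_{i,k},b_{k,j})\Big)_{i,j}\Big\|\le C\,\|(a_{i,j})\|\,\|(b_{i,j})\|$$
for some $C$ and all square matrices over $\cl M$. The least such $C$ is $\|\beta\|_{\rm cb}$.
This class of maps is stable under composition with normal completely bounded linear maps. It contains
\begin{equation}\label{eq_basic}
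\beta(a,b)=\pi(a)\,x\,\rho(b)
\end{equation}
whenever $\pi,\rho:\cl M\to\cl R$ are normal *-homomorphisms and $x\in\cl R$. Indeed, the matrix to be estimated is then
the product $(\pi(a_{i,j}))\,\mathrm{diag}(x,\dots,x)\,(\rho(b_{i,j}))$, and so $\|\beta\|_{\rm cb}\le\|x\|$.

By definition, $\cl M\osh\cl M$ is the dual of $\Bil(\cl M;\mathbb C)$, with $a\otimes b$ acting as evaluation at $(a,b)$.
Let $\chi\in\cl M\osh\cl M$ and $\beta\in\Bil(\cl M;\cl R)$. The functional
$\omega\mapsto\langle\chi,\omega\circ\beta\rangle$ on $\cl R_*$ has norm at most $\|\chi\|\|\beta\|_{\rm cb}$.
It is thus an element of $\cl R$, which we denote by
$$\int\beta(a,b)\,d\chi(a,b).$$
This is only a notation, and no measure is involved. As a function of $\chi$, the integral is the adjoint of
$\omega\mapsto\omega\circ\beta$. Hence it is normal, and it sends $a\otimes b$ to $\beta(a,b)$.
If $\Lambda$ is a normal completely bounded map from $\cl R$ into a von Neumann algebra, then
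\begin{equation}\label{eq_pass}
\Lambda\Big(\int\beta(a,b)\,d\chi(a,b)\Big)=\int\Lambda(\beta(a,b))\,d\chi(a,b),
\end{equation}
because both sides take the value $\langle\chi,\omega\circ\Lambda\circ\beta\rangle$ at a normal functional $\omega$.
In particular, enlarging $\cl R$ does not change the integral.

In this notation, the map with symbol $\chi$ \cite[(2.5)]{ek} and the normal extension $\m$ of the product of $\cl M$ are
$$\Phi_\chi(x)=\int axb\,d\chi(a,b)\quad(x\in\cl B(H)),\qquad \m(\chi)=\int ab\,d\chi(a,b).$$
If $\phi_1,\phi_2$ are normal completely bounded maps from $\cl M$ into another von Neumann algebra,
their tensor product $\phi_1\otimes\phi_2$ is the adjoint of the map $F\mapsto F(\phi_1(\cdot),\phi_2(\cdot))$ on forms.
Consequently,
\begin{equation}\label{eq_subst}
\int\beta\,d\big((\phi_1\otimes\phi_2)(\chi)\big)=\int\beta(\phi_1(a),\phi_2(b))\,d\chi(a,b).
\end{equation}

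The map $(u,v)\mapsto u_{1,2}v_{2,3}$ is of the form \eqref{eq_basic} with $x=1$. We may therefore define a normal contraction
$$\cl T:(\cl M\bar\otimes\cl M)\osh(\cl M\bar\otimes\cl M)\to\cl M\bar\otimes\cl M\bar\otimes\cl M,
\qquad \cl T(\psi)=\int u_{1,2}v_{2,3}\,d\psi(u,v).$$
The next lemma shows that it is the map of \cite[Lemma 2.1]{att}, which is specified there by its slices.

\begin{lemma}\label{l_T}
The element $\cl T(\psi)$ is the only one in $\cl M\bar\otimes\cl M\bar\otimes\cl M$ that satisfies
$S_{f,g}(\cl T(\psi))=\m((L_f\otimes R_g)(\psi))$ for all $f,g\in\cl M_*$.
\end{lemma}

\begin{proof}
The left hand side equals $\int L_f(u)R_g(v)\,d\psi(u,v)$ by \eqref{eq_pass} and \eqref{eq_slice},
and so does the right hand side by \eqref{eq_subst}. Uniqueness holds because slices determine an operator.
\end{proof}

Now let $\cl N$ be a second von Neumann algebra on $H$, and let $W\in\cl B(H)\bar\otimes\cl N$ and
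$V\in\cl N\bar\otimes\cl B(H)$ be unitaries. As in \cite{att}, define normal *-homomorphisms from $\cl M$ into
$\cl B(H)\bar\otimes\cl B(H)$ by
$$\Gamma_W(a)=W^*(1\otimes a)W,\qquad \Gamma'_V(b)=V(b\otimes1)V^*,$$
and let $\cl A(W,V)$ be the norm closed linear span of the operators $L_f(W)R_g(V)$, where $f,g\in\cl B(H)_*$.
The following is \cite[Theorem 2.3]{att}, with $\cl T$ taken for the algebra $\cl B(H)$.

\begin{theorem}\label{th_gen}
For $\chi\in\cl M\osh\cl M$, these conditions are equivalent:

(i) \ $\Phi_\chi(\cl A(W,V))\subseteq\cl N$;

(ii) $\cl T\circ(\Gamma_W\otimes\Gamma'_V)(\chi)\in\cl B(H)\bar\otimes\cl N\bar\otimes\cl B(H)$.
\end{theorem}

\begin{proof}
Let $Z$ be the operator in (ii). By \eqref{eq_subst},
\begin{equation}\label{eq_Z}
Z=\int\beta(a,b)\,d\chi(a,b),\quad\text{where}\quad
\beta(a,b)=W_{1,2}^*\,a_2\,W_{1,2}\,V_{2,3}\,b_2\,V_{2,3}^*.
\end{equation}
Take $y\in\cl N'$ and $f,g\in\cl B(H)_*$, and put $x=L_f(W)R_g(V)$.
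Since $y_2$ commutes with $W_{1,2}$ and $V_{2,3}$, the identities \eqref{eq_slice} give
$$S_{f,g}\big(W_{1,2}\,[\beta(a,b),y_2]\,V_{2,3}\big)=S_{f,g}\big([a_2W_{1,2}V_{2,3}b_2,\,y_2]\big)=[axb,y].$$
Integrating against $\chi$ and using \eqref{eq_pass} on each side, we obtain
\begin{equation}\label{eq_key}
S_{f,g}\big(W_{1,2}\,[Z,y_2]\,V_{2,3}\big)=[\Phi_\chi(x),y].
\end{equation}

As $\Phi_\chi$ is bounded and $\cl N''=\cl N$, the right hand side of \eqref{eq_key} vanishes for all $f$, $g$ and $y$
if and only if (i) holds. As $W$ and $V$ are invertible, the left hand side vanishes for all $f$, $g$ and $y$
if and only if $Z\in(1\otimes\cl N'\otimes1)'$. This is (ii), by the elementary formula for the commutant of an
ampliation \cite[Section IV.1]{tak}: both $(1\otimes\cl N'\otimes1)'$ and $\cl B(H)\bar\otimes\cl N\bar\otimes\cl B(H)$
consist of the operators whose matrix entries, in an orthonormal basis of the two outer factors, lie in $\cl N$.
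\end{proof}

\section{Application to locally compact quantum groups}\label{s_qg}

Let $\G$ be a locally compact quantum group, with co-multiplication $\Gamma:L^\infty(\G)\to L^\infty(\G)\bar\otimes L^\infty(\G)$
and dual $\hat\G$. Both $L^\infty(\G)$ and $L^\infty(\hat\G)$ act on $H=L^2(\G)$. We need three basic facts from
the theory of J.~Kustermans and S.~Vaes (see \cite{kv1} and \cite[Section 1]{kv2}), which are also taken as known in \cite{att}.

\smallskip

(a) The left fundamental unitary $W$ lies in $L^\infty(\G)\bar\otimes L^\infty(\hat\G)$, and $\Gamma=\Gamma_W$.

(b) The norm closure $C_0(\hat\G)$ of $\{L_f(W):f\in\cl B(H)_*\}$ is a C*-algebra, weak* dense in $L^\infty(\hat\G)$.

(c) $L^\infty(\G)\cap L^\infty(\hat\G)=\mathbb C1$.

\smallskip

\noindent With $\Sigma$ the flip on $H\otimes H$, put $\Gop(a)=\Sigma\Gamma(a)\Sigma$ and $\hat W=\Sigma W^*\Sigma$.
By (a), $\hat W\in L^\infty(\hat\G)\bar\otimes L^\infty(\G)$ and $\Gop=\Gamma'_{\hat W}$.
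We can now prove the main result of \cite{att}.

\begin{theorem}\label{th_main}
For every locally compact quantum group $\G$ and every $\chi\in L^\infty(\G)\osh L^\infty(\G)$,
these conditions are equivalent:

(i) \ $\Phi_\chi(C_0(\hat\G))\subseteq L^\infty(\hat\G)$;

(ii) $\cl T\circ(\Gamma\otimes\Gop)(\chi)\in L^\infty(\G)\bar\otimes1\bar\otimes L^\infty(\G)$.
\end{theorem}

\begin{proof}
Put $\cl M=L^\infty(\G)$, $\cl N=L^\infty(\hat\G)$ and $V=\hat W$. By \eqref{eq_subst}, the operator in (ii) is the
operator $Z$ of \eqref{eq_Z}, and it lies in $\cl M\bar\otimes\cl M\bar\otimes\cl M$.

We have $R_g(\hat W)=L_g(W^*)=L_{\bar g}(W)^*$, where $\bar g(x)=\overline{g(x^*)}$.
By (b), $\cl A(W,\hat W)$ is the closed span of the products $cd^*$ with $c,d\in C_0(\hat\G)$.
A C*-algebra is spanned by its positive elements, so $\cl A(W,\hat W)=C_0(\hat\G)$.
Theorem \ref{th_gen} now shows that (i) is equivalent to
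\begin{equation}\label{eq_mid}
Z\in\cl B(H)\bar\otimes\cl N\bar\otimes\cl B(H).
\end{equation}

Clearly (ii) implies \eqref{eq_mid}. Conversely, \eqref{eq_mid} and (c) give
$S_{f,g}(Z)\in\cl M\cap\cl N=\mathbb C1$ for all $f$ and $g$. Choose a normal state $\omega$ of $\cl M$ and put
$X=(\id\otimes\omega\otimes\id)(Z)\in\cl M\bar\otimes\cl M$. Let $X_{1,3}\in\cl M\bar\otimes1\bar\otimes\cl M$ be $X$
placed on the outer legs. Then
$$S_{f,g}(Z)=\omega(S_{f,g}(Z))1=(f\otimes g)(X)1=S_{f,g}(X_{1,3})$$
for all $f$ and $g$. Hence $Z=X_{1,3}$, and (ii) holds.
\end{proof}

The statement for normal maps, \cite[Corollary 3.2]{att}, follows at once.

\begin{corollary}
If $\chi\in L^\infty(\G)\oeh L^\infty(\G)$, then $L^\infty(\hat\G)$ is invariant under $\Phi_\chi$ if and only if
$\cl T\circ(\Gamma\otimes\Gop)(\chi)\in L^\infty(\G)\bar\otimes1\bar\otimes L^\infty(\G)$.
\end{corollary}

\begin{proof}
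Here $\Phi_\chi$ is normal. By (b), it therefore preserves $L^\infty(\hat\G)$ exactly when it satisfies
condition (i) of Theorem \ref{th_main}.
\end{proof}

\noindent{\bf Remark. } For $L^\infty(\G)=\mathrm{VN}(G)$ and $L^\infty(\G)=L^\infty(G)$, Theorem \ref{th_main} gives
Corollaries 4.1 and 5.1 of \cite{att}. In these cases, \cite{att} goes on to translate condition (ii) into a support
condition and, for Schur multipliers, into right invariance. Those translations rely on separate arguments,
which we have not reproduced.

\end{document}
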